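# Floquet topological phases with optimally large Chern numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a Chern number periodic driving can give a two-band lattice with period $T$ and gap $\Delta$. For nearest-neighbor drives of unit strength on the honeycomb lattice, the maximum is of order $R^2$, where $(eT/R)^R=\Delta$. When $R$ and $R/T$ are large, it is asymptotically equal to the maximum for static models whose hopping spans $R$ bonds. An explicit pulse sequence realizes every nonzero integer $C$ in a period $O(\sqrt{|C|})$, with a gap independent of $C$. We also prove that two quenches per period have a ceiling independent of their durations. It is $7$ for the quenched Haldane model simulated in diamond. Three quenches already give quadratic growth.

*Introduction.*—Periodic driving can give lattice bands a topology that the undriven lattice lacks [1–3]. In cold atoms it has produced both Haldane's Chern insulator [4,5] and anomalous Floquet phases [6]. Because the evolution over one period couples distant sites [7], strong driving can also raise the Chern number, as found in multiband kicked and modulated systems [8,9].

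For two bands, Xiong, Gong and An obtained Chern numbers up to $|C|=7$ by switching between two generalized Haldane models (GHMs) [10]. Yang *et al.* simulated that drive with a nitrogen-vacancy (NV) center and measured $|C|=1,2,4$ [11]. Other protocols enlarge the gap winding numbers [12,13]. In the three-step drive of Ref. [12] these grow without bound while the band Chern numbers alternate between $\pm1$. Recent inequalities relate Floquet invariants to quantum geometry [14,15]. In static models, arbitrary $C$ is available with more orbitals or longer hopping [16,17], and exact maxima are known for one square-lattice family up to thirteenth neighbors [18].

To our knowledge, the largest Chern number available to a drive of given period and gap has not been determined. Here we prove an upper bound and construct drives that match it. We also show why the protocol of Ref. [11] cannot exceed $7$, and how one more quench removes the ceiling. The results are analytical, and no experiment or simulation is reported. Proofs not given in the main text are in the Supplemental Material (SM).

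*Theory.*—Let $H({\bf k},t)={\bf h}({\bf k},t)\cdot\boldsymbol\sigma$, with $\hbar=1$. A scalar term would not affect the Floquet states and is omitted. We write the propagator over one period and its gap as

$$U({\bf k})=\cos E-i\,{\bf d}({\bf k})\cdot\boldsymbol\sigma,\qquad \Delta=\min_{\bf k}|{\bf d}({\bf k})|. \tag{1}$$

The eigenphase gaps at $0$ and $\pi$ are both at least $2\arcsin\Delta$. For $\Delta>0$ the Chern number is

$$C[{\bf d}]=\int_{\rm BZ}\frac{d^2k}{4\pi}\,\frac{{\bf d}\cdot(\partial_1{\bf d}\times\partial_2{\bf d})}{|{\bf d}|^3}. \tag{2}$$

We use two standard properties. First, a change of $U$ whose norm is below $\Delta$ moves ${\bf d}={\rm Re}\,\frac i2{\rm Tr}(\boldsymbol\sigma U)$ by less than its length, and so preserves $C$. Second, $C[{\bf d}(L{\bf k})]=\det L\;C[{\bf d}]$ for any integer matrix $L$.

A trigonometric polynomial has *range* $\rho$ if all its harmonics $e^{i{\bf n}\cdot{\bf k}}$ satisfy

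$$|{\bf n}|\equiv\max(|n_1|,|n_2|,|n_1+n_2|)\le\rho .$$

On the honeycomb lattice this corresponds to hopping across about $2\rho$ bonds. Let $C_s(\rho)$ be the largest $|C|$ of a gapped static two-band model of range $\rho$. Section I of the SM shows that

$$c_*\equiv\sup_{\rho\ge1}\frac{C_s(\rho)}{(2\rho)^2}=\lim_{\rho\to\infty}\frac{C_s(\rho)}{(2\rho)^2},\qquad \frac12\le c_*\le\frac34. \tag{3}$$

Put $B(\varphi)=\sigma_x\cos\varphi+\sigma_y\sin\varphi$ and $k_0=0$. A *nearest-neighbor drive* on the honeycomb lattice is a piecewise continuous Hamiltonian

$$H=\sum_{j=0}^2J_j(t)\,B\big(k_j+\varphi_j(t)\big)+m(t)\sigma_z,\qquad \sum_j|J_j|+|m|\le1. \tag{4}$$

The constraint fixes the unit of time. For $0<\Delta\le1$, define $R\ge eT$ by

$$(eT/R)^R=\Delta. \tag{5}$$

The same function governs the cost of Hamiltonian simulation [19]. Let $C_{\max}(T,\Delta)$ be the largest $|C|$ among drives (4) with period $T$ and gap at least $\Delta$, or zero if there are none.

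**Theorem 1.**

(a) *For all $T$ and $\Delta$, $C_{\max}\le c_*(R+1)^2$.*

(b) *$C_{\max}/R^2\to c_*$ whenever $R\to\infty$ and $R/T\to\infty$.*

(c) *There are absolute constants $c_0,R_0>0$ with the following property. If $\Delta\le\sqrt{7/32}$ and $R\ge R_0$, every integer $C$ with $0<|C|\le c_0R^2$ is realized by a drive (4) with period $T$ and gap at least $\Delta$.*

A drive is therefore worth a static hopping distance of order $R$. At fixed $\Delta\le\sqrt{7/32}$, the maximum grows as $T^2$. At fixed $T$, it grows without bound as the gap closes:

$$C_{\max}=\big(c_*+o(1)\big)\left[\frac{\ln(1/\Delta)}{\ln\ln(1/\Delta)}\right]^2. \tag{6}$$

Part (a) is a locality argument of Lieb–Robinson type [20]. The matrix $\sigma_z$ anticommutes with $B$, and

$$B(\varphi)B(\varphi')=e^{-i(\varphi-\varphi')\sigma_z}. \tag{7}$$

Hence the term of order $\ell$ in the Dyson series of $U$ has range $\lceil\ell/2\rceil$. Its norm is at most $T^\ell/\ell!$. Since $T\le R$, the terms with $\ell>R$ have total norm at most

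$$(T/R)^R\sum_{\ell>R}R^\ell/\ell!<(eT/R)^R=\Delta .$$

Dropping them leaves a nowhere vanishing vector with the same Chern number and range at most $(R+1)/2$. Equation (3) now gives (a). The same argument gives $|C|\le3\rho^2R^2$ for any drive of range $\rho$ with $\|H\|\le1$. Parts (b) and (c) rest on the constructions below.

*Models and Protocols.*—We begin with two quenches, $U=e^{-iT_2{\bf h}_2\cdot\boldsymbol\sigma}e^{-iT_1{\bf h}_1\cdot\boldsymbol\sigma}$. Reference [10] located the transitions at momenta where ${\bf h}_1$ and ${\bf h}_2$ are collinear. It also observed that successive jumps of $C$ alternate in sign, which restrains its growth. The next result turns this observation into a closed formula and a bound.

**Theorem 2.** *A gapped two-quench drive of range $\rho$ has $|C|\le12\rho^2$ for all $T_1,T_2$. If ${\bf h}_1$ never vanishes and ${\bf w}={\bf h}_1\times{\bf h}_2$ has finitely many zeros, then*

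$$C=\frac12\sum_{{\bf w}({\bf k})=0}\iota({\bf k})\;{\rm sgn}\sin\big(T_1|{\bf h}_1|+T_2\,\hat{\bf h}_1\cdot{\bf h}_2\big). \tag{8}$$

*Here $\iota$ is the winding number of ${\bf w}$ about $\hat{\bf h}_1$ along a small anticlockwise loop around the zero.*

The zeros and their indices do not depend on the durations. For the quenched GHM of Refs. [10,11], Eq. (8) becomes

$$C=\tfrac32(s_M-s_\Gamma)-s_K+3s_Q, \tag{9}$$

where $s_P={\rm sgn}\sin\Theta_P$ and the phases are as follows.

| $P$ | Number of points | $\iota$ | $\Theta_P$ |
|---|---|---|---|
| $\Gamma$ | 1 | $-3$ | $(21T_1+3T_2)/4$ |
| $M$ | 3 | $+1$ | $(5T_1-13T_2)/4$ |
| $K$ | 2 | $-1$ | $(6\sqrt3/5)(T_1+2T_2)$ |
| $Q$ | 6 | $+1$ | $(2\sqrt{94631}/405)(T_1+2T_2)$ |

At $(T_1,T_2)=(0.3,0.3)$, $(0.9,0.8)$ and $(0.9,1.2)$, Eq. (9) gives $-1$, $-2$ and $-4$. These are the values measured in Ref. [11], up to an overall sign convention. At $(1.3,1.2)$ it gives $-7$, as found numerically in Ref. [10]. Every gapped phase of the model has $|C|\in\{1,2,4,5,7\}$, however long the quenches last.

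A third quench lifts the ceiling. We use a two-orbital square lattice and three orthogonal rotation axes, as in Ref. [12], but make the third angle compensate the first two.

**Theorem 3.** *For odd positive integers $p,q$, let $U=e^{-ic\sigma_z}e^{-ib\sigma_y}e^{-ia\sigma_x}$ with*

$$a=\frac{p\pi}2\cos k_1,\qquad b=\frac{q\pi}2\cos k_2,\qquad c=\sin k_1\sin k_2-a-b. \tag{10}$$

*Then $C=2pq$ and $\Delta\ge1/(11\sqrt{pq})$.*

This drive has range $2$ and runs with $\|H\|\le1$ in a period $T=(p+q)\pi+1$. For $p=q$ it gives $C=(T-1)^2/2\pi^2$, that is, $C=2,18,50,\ldots$. Equation (5) implies $R\le eT+\ln(1/\Delta)$, so no drive of fixed range and strength with an inverse-polynomial gap has a higher order of growth. Three is thus the least number of quenches giving unbounded $C$ at fixed range, and it already gives the optimal order.

With more pulses the gap need not shrink. We start from the three-bond drive of Kitagawa *et al.* [2],

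$$U_0({\bf k})=P_2P_1P_0,\qquad P_j=e^{-i\pi B(k_j)/4}. \tag{11}$$

We then stretch its bonds by inserting complete transfers between neighboring sites. This realizes $U_0(L{\bf k})$ exactly. Stroboscopically the lattice splits into interpenetrating copies, a familiar source of large static Chern numbers (compare Ref. [16]).

**Theorem 4.** *Every nonzero integer $C$ is realized by a drive (4) with $\Delta=\sqrt{7/32}$ and $T\le\pi(3\sqrt{|C|}+6)$. Only one bond direction is active at a time, with real amplitude $\pm1$. For odd $N$, a sequence of $3N$ pulses gives $|C|=N^2$.*

On an NV center each of these pulses is a resonant microwave pulse whose phase is set by ${\bf k}$. The spin-texture readout of Ref. [11] therefore applies. Nine pulses give $|C|=9$ and fifteen give $|C|=25$, both with $\Delta\approx0.47$. Any control error with $\int_0^T\|\delta H\|\,dt<\Delta$ preserves $C$. The nine-pulse sequence has $T=15\pi/4$, so it tolerates amplitude errors of $3.9\%$.

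Theorem 1(b) needs hopping far beyond the distance traveled in one period. We obtain it with the optimal gap exponent by combining three known ideas: superoscillating sums [21], Suzuki's product formulas [22], and group commutators [23]. The construction is in Sec. V of the SM. Its gaps are exponentially small, so its purpose is to show that the bound is sharp.

*Summary.*—The largest Chern number of a nearest-neighbor two-band drive is of order $R^2$, with $R$ given by Eq. (5). For large $R$ and $R/T$ it agrees with the static maximum, including the leading constant. Two quenches cannot give this growth, while three can, and longer sequences reach every nonzero integer at a fixed gap. We have not determined the static constant $c_*$ beyond Eq. (3), nor the best coefficient of $T^2$ at fixed gap. Extensions to more bands and higher dimensions are left for future work.

---

# Supplemental Material

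## I. Static models

We count zeros with Bernshtein's theorem [24], as Ref. [18] does. It states that two Laurent polynomials whose exponents lie in a lattice polygon of area $A$ have at most $2A$ isolated common zeros in $(\mathbb C\setminus\{0\})^2$. The hexagon $|{\bf n}|\le\rho$ has area $3\rho^2$, and a nondegenerate real zero is an isolated complex zero. Thus two real trigonometric polynomials of range $\rho$ have at most $6\rho^2$ nondegenerate common zeros.

By Sard's theorem we may rotate ${\bf d}$ so that both poles are regular values of $\hat{\bf d}$. Each pole has at least $|C|$ preimages, all of them nondegenerate zeros of $(d_x,d_y)$. Hence $C_s(\rho)\le3\rho^2$.

The vector $(\cos k_1,\cos k_2,\cos(k_1-k_2))$ has range $1$ and never vanishes. It points north exactly at $\pm(\pi/2,\pi/2)$, with positive Jacobian, so $C_s(1)\ge2$. Finally, rescaling ${\bf k}$ gives $C_s(\rho)\ge\lfloor\rho/\rho_0\rfloor^2C_s(\rho_0)$ for every $\rho_0\ge1$. The supremum in Eq. (3) is therefore a limit.

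## II. Two quenches

### A. Proof of Theorem 2

Continuous conjugation preserves the gap and $C$. We may therefore replace $U$ by

$$U'=e^{-iT_1{\bf h}_1\cdot\boldsymbol\sigma/2}\,e^{-iT_2{\bf h}_2\cdot\boldsymbol\sigma}\,e^{-iT_1{\bf h}_1\cdot\boldsymbol\sigma/2}.$$

Split the vector part of the middle factor into components parallel and perpendicular to ${\bf h}_1$. The perpendicular part anticommutes with ${\bf h}_1\cdot\boldsymbol\sigma$ and is unchanged by the outer factors. The rest commutes with ${\bf h}_1\cdot\boldsymbol\sigma$. So the vector ${\bf d}'$ of $U'$ lies in the span of ${\bf h}_1$ and ${\bf h}_2$, and ${\bf w}\cdot{\bf d}'=0$ everywhere.

It follows that ${\bf w}$ is a section of the tangent bundle of the sphere, pulled back by $\hat{\bf d}'$. That bundle has Euler number $2C$, which equals the sum of the indices of the zeros of ${\bf w}$. At a zero the two Hamiltonians commute, and

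$${\bf d}'=\hat{\bf h}_1\sin\Theta,\qquad \Theta=T_1|{\bf h}_1|+T_2\,\hat{\bf h}_1\cdot{\bf h}_2 .$$

The gap ensures $\sin\Theta\ne0$. With the fiber oriented by $\hat{\bf d}'$, the index is $\iota\,{\rm sgn}\sin\Theta$. This proves Eq. (8).

For the general bound, add small constant vectors to ${\bf h}_1$ and ${\bf h}_2$, which does not change $C$. In $\mathbb R^6$, the condition ${\bf h}_1=0$ has codimension three, and collinearity with ${\bf h}_1\neq0$ has codimension two. By parametric transversality, almost every such shift makes ${\bf h}_1$ nowhere zero and the zeros of ${\bf w}$ finite and nondegenerate, with $\iota=\pm1$.

Choose an axis that is not perpendicular to $\hat{\bf h}_1$ at any zero. The two components of ${\bf w}$ perpendicular to this axis vanish nondegenerately at every zero, and they have range $2\rho$. By Sec. I there are at most $24\rho^2$ zeros, so $|C|\le12\rho^2$. ∎

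### B. The quenched GHM

Write a vector as $(h_x+ih_y,\,h_z)$. The parameters of Refs. [10,11] give

$${\bf h}_1=\big(u+\tfrac34v,\,-\tfrac45g\big),\qquad {\bf h}_2=\big(u-\tfrac34v,\,-\tfrac85g\big),$$

where

$$u=1+e^{ik_1}+e^{ik_2},\qquad v=2\cos(k_1-k_2)+e^{i(k_1+k_2)},$$

$$g=\sin k_1-\sin k_2-\sin(k_1-k_2)=-4\sin\tfrac{k_1}2\sin\tfrac{k_2}2\sin\tfrac{k_1-k_2}2 .$$

Define locally $\omega=ue^{-i(k_1+k_2)/3}$. Then $ve^{-i(k_1+k_2)/3}=\bar\omega^2-2\omega$, and the map ${\bf k}\mapsto\omega$ has Jacobian $g/3$. The cross product is

$${\bf w}=\big(\tfrac45igG,\ \tfrac32\,{\rm Im}\,\omega^3\big),\qquad G=u+\tfrac94v=\tfrac14e^{i(k_1+k_2)/3}(9\bar\omega^2-14\omega).$$

The map $(k_1,k_2)\mapsto(k_2-k_1,-k_1)$ preserves orientation and $g$, and multiplies $u$ and $v$ by a common phase. It therefore preserves $\iota$ and $\Theta$, and it permutes the three lines on which $g=0$.

*Zeros with $g\ne0$.* Here $G=0$, which means ${\bf h}_2=2{\bf h}_1$. Either $\omega=0$, or $\omega=14/9$ on a suitable branch.

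The first case gives the two $K$ points $\pm(2\pi/3,-2\pi/3)$, where $|{\bf h}_1|=6\sqrt3/5$. In the second case, the three unimodular summands of $\omega$ are the roots of $z^3-\omega z^2+\bar\omega z-1$. These are $1$ and $e^{\pm i\theta}$ with $\cos\theta=5/18$, and their six orderings give the six $Q$ points. There $|u+\frac34v|=28/27$ and $|g|=13\sqrt{299}/162$, so $|{\bf h}_1|=2\sqrt{94631}/405$.

At these zeros the $z$ component of ${\bf h}_1$ has sign $-{\rm sgn}\,g$. Hence $\iota$ is $-{\rm sgn}\,g$ times the winding number of $G$. The map $\omega\mapsto9\bar\omega^2-14\omega$ has Jacobian $14^2-18^2|\omega|^2$. Thus $\iota=-{\rm sgn}(14^2-18^2|\omega|^2)$, which is $-1$ at $K$ and $+1$ at $Q$.

*Zeros with $g=0$.* By symmetry it suffices to take $k_1=k_2=k$, where ${\rm Im}\,\omega^3=2\sin k\,(1-\cos k)$. The zeros are $\Gamma=(0,0)$, $M=(\pi,\pi)$, and the two images of $M$. At $\Gamma$ we have $({\bf h}_1,{\bf h}_2)=(\frac{21}4,\frac34)\hat{\bf x}$, and at $M$ we have $(\frac54,-\frac{13}4)\hat{\bf x}$. In particular ${\bf h}_1$ never vanishes.

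At both points $G>0$, so $\iota$ is the winding number of $(g,{\rm Im}\,\omega^3)$. Near $\Gamma$ this pair has leading term

$$-\Big(\frac{{\rm Im}\,\zeta^3}{3\sqrt3},\ {\rm Re}\,\zeta^3\Big),\qquad \zeta=k_1+e^{2\pi i/3}k_2,$$

so $\iota=-3$. At $M+(x,y)$ its leading term is $-2(x-y,\,x+y)$, so $\iota=+1$. This establishes the table and Eq. (9).

## III. Three quenches

We prove Theorem 3. Put $\mu=\sin k_1\sin k_2$. Multiplying the three factors gives

$$d_x+id_y=e^{ic}(\sin a\cos b+i\cos a\sin b),$$

$$d_z=\cos a\cos b\sin c-\sin a\sin b\cos c .$$

The in-plane modulus $r$ obeys $r^2=\frac12[\sin^2(a+b)+\sin^2(a-b)]$. It vanishes at two types of points in the $(a,b)$ plane. Using $c=\mu-a-b$, we find:

- Type I: $a,b\in\pi\mathbb Z$, where $d_z=\sin\mu$.
- Type II: $a,b\in\pi/2+\pi\mathbb Z$, where $d_z=\cos\mu>0$.

*Gap.* We may assume $r\le1/2$. Choose a point $(a_0,b_0)$ of either type such that $\alpha=a-a_0$ and $\beta=b-b_0$ satisfy $|\alpha\pm\beta|\le\pi/2$. Then $\alpha^2+\beta^2\le\pi^2r^2/4$.

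Moving $(a,b)$ to $(a_0,b_0)$ at fixed $\mu$ changes $U$, and hence $d_z$, by at most $2(|\alpha|+|\beta|)\le\sqrt2\pi r$. Call the resulting value $d_z^0$. The Cauchy–Schwarz inequality gives

$$|d_z^0|\le|d_z|+\sqrt2\pi r\le\sqrt{1+2\pi^2}\,|{\bf d}| .$$

For type II, $|d_z^0|\ge\cos1$. For type I, $|\alpha|\le\pi/4$ and $p$ is odd, so $a$ is at least $\pi/4$ away from $\pm p\pi/2$. Then $\sin^2k_1\ge1-|\cos k_1|\ge1/(2p)$, and likewise $\sin^2k_2\ge1/(2q)$. In both cases $|d_z^0|\ge(\sin1)/(2\sqrt{pq})$. Since $2\sqrt{1+2\pi^2}/\sin1<11$, the gap bound follows.

*Chern number.* The preimages of the south pole are the type I points with $\mu<0$. The image of $(a,b)$ contains $pq$ type I points. Each comes from four momenta, two of which have $\mu<0$. At these points $\partial(d_x,d_y)/\partial(a,b)=1$, while $\partial(a,b)/\partial(k_1,k_2)$ has the sign of $\mu$. A negative Jacobian at the south pole contributes $+1$ to the degree. Therefore $C=2pq$. ∎

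## IV. Pulse sequences with a fixed gap

We prove Theorem 4. Expanding Eq. (11) with Eq. (7), and taking $u$ from Sec. II B, gives

$$\cos E=\frac{5-|u|^2}{\sqrt{32}},\qquad {\bf d}_0=\frac1{\sqrt8}\Big(u-e^{i(k_2-k_1)},\ -\sin k_1-\sin k_2-\sin(k_2-k_1)\Big).$$

As $|u|^2$ ranges over $[0,9]$, the gap is $\sqrt{7/32}$. The in-plane part vanishes only at $(\pm\pi/2,\pi)$. The vector points north only at $(-\pi/2,\pi)$, where $\partial(d_x,d_y)/\partial(k_1,k_2)=-1/4$. So $C[{\bf d}_0]=-1$. For $\det L\neq0$, the operator $U_0(L{\bf k})$ has the same gap and Chern number $-\det L$.

Let $D({\bf n})=e^{-i({\bf n}\cdot{\bf k})\sigma_z}$. By Eq. (7),

$$e^{i\pi B(k_j)/2}\,e^{-i\pi B(k_l)/2}=e^{-i(k_j-k_l)\sigma_z}.$$

Thus $D({\bf n})$ can be built from $2|{\bf n}|$ single-bond pulses in time $\pi|{\bf n}|$. It stretches bonds according to $D({\bf n})B(\varphi)D(-{\bf n})=B(\varphi+2{\bf n}\cdot{\bf k})$.

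Put ${\bf e}_0=(0,0)$, ${\bf e}_1=(1,0)$ and ${\bf e}_2=(0,1)$. If the rows of $L$ are $2{\bf n}_1+{\bf e}_j$ and $2{\bf n}_2+{\bf e}_l$, then

$$U_0(L{\bf k})=D({\bf n}_2)\,P_l\,D({\bf n}_1-{\bf n}_2)\,P_j\,D(-{\bf n}_1)\,P_0. \tag{S1}$$

Given $C\ne0$, let $\nu$ be the least even integer with $\nu\ge\sqrt{|C|}$. Choose an integer $y$ such that $x=C+2\nu y$ obeys $|x|\le\nu$, and take

$$L=\begin{pmatrix}\nu&1\\x&2y\end{pmatrix},\qquad -\det L=C. \tag{S2}$$

Its rows have the required form, with ${\bf n}_1=(\nu/2,0)$ and ${\bf n}_2=(\lfloor x/2\rfloor,y)$. Since $\nu<\sqrt{|C|}+2$ and $2|y|\le\sqrt{|C|}+1$, we have $2(|{\bf n}_1|+|{\bf n}_2|)\le3\sqrt{|C|}+5$. The sequence (S1) therefore lasts at most $\pi(3\sqrt{|C|}+5)+3\pi/4$.

For $L={\rm diag}(N,N)$ with $N$ odd, each factor $D$ uses $N-1$ pulses, giving $3N$ pulses in total. ∎

For later use, note that ${\bf d}_0(L{\bf k})$ with $L$ from Eq. (S2) has range at most $3\sqrt{|C|}+7$.

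## V. Hopping beyond the light cone

**Lemma.** *Fix a nowhere vanishing real trigonometric polynomial vector ${\bf d}$ and $0<\eta\le1$. There is a constant $K_0$ with the following property. Let $L$ be a nonsingular integer matrix such that ${\bf d}(L{\bf k})$ has range $\rho$, where $\rho$ is an integer with $\rho\ge K_0$ and $\rho\ge K_0T$. Then some drive (4) of period $T$ has Chern number $\det L\;C[{\bf d}]$ and gap at least $(T/\rho)^{(2+3\eta)\rho}$.*

In the proof, $0<\delta\le1/4$ and $\rho\ge4/\eta$. Implied constants depend only on ${\bf d}$ and $\eta$. We say that a drive (4) *produces $X({\bf k})$ with amplitude $\epsilon$* if it lasts $O(\rho\delta)$ and its propagator is

$$1-i\epsilon X+O(|\epsilon|\delta)$$

uniformly in ${\bf k}$. The inverse of a propagator is available in the same time, by reversing the drive and changing its sign. A single pulse produces $\sigma_x$, $\sigma_y$ or $\sigma_z$ with any amplitude $|\epsilon|\le\delta$.

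### A. One harmonic along a chain

Let $\kappa=k_j-k_l$ with $j\ne l$, and let $0\le n\le\rho$. We show that $\cos(n\kappa+\varphi)\sigma_z$ can be produced with any amplitude

$$|\epsilon|\le\epsilon_n\equiv\delta^{\eta\rho}(\delta/4)^{2n}. \tag{S3}$$

For $n=0$ a single pulse suffices. For $n\ge1$, switch on two bonds:

$$\tfrac12\big[B(k_j+\varphi/n)+B(k_l)\big]=xB(\chi),\qquad x=\cos\frac{\kappa+\varphi/n}2,$$

where $\chi=(k_j+k_l+\varphi/n)/2$. The target function is the Chebyshev polynomial $\mathcal T_{2n}(x)=\cos(n\kappa+\varphi)$. Let $V=e^{-i\delta xB(\chi)}$, a pulse of duration $\delta$, and put $X_m=V^m\sigma_zV^{-m}$. Then

$$\tfrac12(X_m+X_{-m})=\cos(2m\delta x)\,\sigma_z. \tag{S4}$$

Expand the even function $\mathcal T_{2n}(\delta^{-1}\arcsin y)=\sum_\ell\gamma_\ell y^\ell$. The Taylor coefficients of $\arcsin$ are nonnegative and sum to $\pi/2$, and the coefficients of $\mathcal T_{2n}$ alternate in sign. Hence

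$$\sum_\ell|\gamma_\ell|\le|\mathcal T_{2n}(i\pi/2\delta)|\le(\pi/\delta+1)^{2n}\le\Lambda\equiv(4/\delta)^{2n}.$$

Set $F(x)=\sum_{\ell\le4\rho}\gamma_\ell\sin^\ell(\delta x)$. For $|x|\le1$,

$$|F(x)-\mathcal T_{2n}(x)|\le\Lambda\delta^{4\rho}\le(4\delta)^{2\rho}\le4\delta. \tag{S5}$$

Expanding the even powers of the sine gives $F=\sum_{|m|\le2\rho}f_me^{2im\delta x}$, with real $f_m=f_{-m}$ and $\sum_m|f_m|\le\Lambda$. By Eq. (S4), $\sum_mf_mX_m=F\sigma_z$.

We exponentiate this sum with Suzuki's formula [22] of order $2s$, where $s=\lceil2/\eta\rceil$. The formula is a product of $2\cdot5^{s-1}$ sweeps $\prod_me^{-i\lambda\epsilon f_mX_m}$. Each sweep runs in increasing or decreasing order of $m$ and has a real weight $|\lambda|\le1$. The product agrees with $e^{-i\epsilon F\sigma_z}$ through order $\epsilon^{2s}$.

Both Taylor series are majorized by that of $\exp(2\cdot5^{s-1}|\epsilon|\Lambda)$, whatever the number of terms. By Eq. (S3), $|\epsilon|\Lambda\le\delta^{\eta\rho}\le1$. Their difference is therefore

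$$O\big((|\epsilon|\Lambda)^{2s+1}\big)=O\big(|\epsilon|\Lambda\delta^{4\rho}\big)=O(|\epsilon|\delta).$$

Together with Eq. (S5) and $|\epsilon|\le\delta$, this gives the required propagator.

It remains to bound the duration. Each factor in a sweep is $V^me^{-i\lambda\epsilon f_m\sigma_z}V^{-m}$, and consecutive powers of $V$ cancel down to a single $V^{\pm1}$. A sweep thus contains $8\rho$ pulses $V^{\pm1}$, together with on-site pulses of total duration at most $|\epsilon|\Lambda\le\delta$. The whole formula lasts $O(\rho\delta)$.

### B. Products of harmonics

Suppose the propagators $W_1,W_2$ produce bounded operators $Y_1,Y_2$ with amplitudes $|\epsilon'|,|\epsilon''|\le\delta$. Then

$$W_1W_2W_1^{-1}W_2^{-1}=1+[W_1-1,W_2-1]\,W_1^{-1}W_2^{-1}=1-\epsilon'\epsilon''[Y_1,Y_2]+O(|\epsilon'\epsilon''|\delta).$$

So this sequence produces $[Y_1,Y_2]/2i$ with amplitude $2\epsilon'\epsilon''$.

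Let $\xi',\xi''$ be cosines as in Sec. V A, of orders $n',n''$ with $n'+n''\le\rho$. Commuting $\xi'\sigma_z$ with $\sigma_x$ or $\sigma_y$, and then with $\xi''\sigma_z$, gives $\xi'\xi''\sigma_x$ and $\xi'\xi''\sigma_y$ up to sign. One further on-site commutator gives $\xi'\xi''\sigma_z$. All three can therefore be produced with any amplitude of modulus up to

$$\epsilon_*\equiv\delta^{2+2\eta\rho}(\delta/4)^{2\rho}\le\delta^2\epsilon_{n'}\epsilon_{n''}.$$

### C. Proof of the Lemma

Every lattice vector ${\bf n}$ is a nonnegative integer combination of two adjacent vertices of the unit hexagon, with coefficients summing to $|{\bf n}|$. So $\cos({\bf n}\cdot{\bf k}+\varphi)$ is a sum of two products $\xi'\xi''$ with $n'+n''=|{\bf n}|$.

Consequently ${\bf d}(L{\bf k})\cdot\boldsymbol\sigma$ is a linear combination of the operators of Sec. V B. The number of terms and their coefficients are bounded in terms of ${\bf d}$ alone. Rescale ${\bf d}$ so that the coefficients have modulus at most one, and concatenate the corresponding drives. This gives

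$$U=1-i\epsilon_*\,{\bf d}(L{\bf k})\cdot\boldsymbol\sigma+O(\epsilon_*\delta)$$

in time at most $A\rho\delta$, where $A\ge1$ depends only on ${\bf d}$ and $\eta$. Choose $\delta=T/(A\rho)$ and set $H=0$ for the rest of the period.

For $K_0$ large, the error is below $\frac12\epsilon_*\min|{\bf d}|$. The Chern number is then $\det L\;C[{\bf d}]$, and

$$\Delta\ge\tfrac12\epsilon_*\min|{\bf d}|\ge A_1^{-\rho}\,(T/\rho)^{(2+2\eta)\rho+2}$$

for a constant $A_1$ depending only on ${\bf d}$ and $\eta$. We have $2\le\eta\rho/2$. Enlarging $K_0$ so that $K_0^{\eta/2}\ge A_1$ gives $\Delta\ge(T/\rho)^{(2+3\eta)\rho}$. ∎

## VI. Proof of Theorem 1(b) and (c)

Fix ${\bf d}$ and $\eta$, and let $\rho$ be an integer with $R/7\le\rho\le R/(2+4\eta)$. Once $R$ and $R/T$ are at least some $K_1({\bf d},\eta)\ge1$, the conditions $\rho\ge K_0$ and $\rho\ge K_0T$ hold. The gap supplied by the Lemma then satisfies

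$$(T/\rho)^{(2+3\eta)\rho}\ge(T/R)^{R(2+3\eta)/(2+4\eta)}\ge(eT/R)^R=\Delta. \tag{S6}$$

The second inequality requires only $(R/T)^{\eta/(2+4\eta)}\ge e$, which we include in the choice of $K_1$.

*Part (b).* Take ${\bf d}$ of range $\rho_0$ with $|C[{\bf d}]|=C_s(\rho_0)$. Put $N=\lfloor R/((2+4\eta)\rho_0)\rfloor$, $L={\rm diag}(N,N)$ and $\rho=N\rho_0$. For large $R$ and $R/T$, the Lemma and Eq. (S6) give $C_{\max}\ge N^2C_s(\rho_0)$. Hence

$$\liminf\frac{C_{\max}}{R^2}\ge\frac{C_s(\rho_0)}{(2+4\eta)^2\rho_0^2}.$$

Letting $\eta\to0$ and taking the supremum over $\rho_0$ gives $c_*$. Part (a) supplies the matching upper limit.

*Part (c).* Take ${\bf d}={\bf d}_0$ and $\eta=1/4$. Set $c_0=(4\pi K_1)^{-2}$ and $R_0=\max(240,24\pi K_1)$. Let $R\ge R_0$ and $0<|C|\le c_0R^2$.

If $R/T\ge K_1$, use $L$ from Eq. (S2) and $\rho=\lfloor R/3\rfloor$. The range of ${\bf d}_0(L{\bf k})$ is at most $3\sqrt{|C|}+7\le0.3R+7\le\rho$. The Lemma and Eq. (S6) then realize $C$ with gap at least $\Delta$.

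If $R/T<K_1$, Theorem 4 realizes $C$ with gap $\sqrt{7/32}\ge\Delta$ in time at most

$$\pi(3\sqrt{|C|}+6)\le R/K_1<T .$$

Setting $H=0$ for the remaining time completes the proof. ∎
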